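# A short proof of Tointon's theorem on harmonic functions and virtually cyclic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tointon proved that the harmonic functions of a symmetric, finitely supported, generating random walk on an infinite group form a finite-dimensional space if and only if the group is virtually cyclic. We give a short, self-contained proof by linear algebra and counting. The key step shows that finite dimensionality produces arbitrarily large finite sets whose boundaries have bounded size.

## 1. Introduction

Let $G$ be a group and let $\mu$ be a probability measure on $G$ whose support $S$ is finite and generates $G$. Assume that $\mu$ is symmetric, that is, $\mu(g)=\mu(g^{-1})$ for all $g$. For $f:G\to\mathbb R$ put
$$\Delta f(x)=f(x)-\sum_{s\in S}\mu(s)f(xs).$$
Let $H=\ker\Delta$ be the space of all harmonic functions, with no growth condition.

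**Theorem 1** (Tointon [T, Theorem 1.1]). *Suppose that $G$ is infinite. Then $\dim H<\infty$ if and only if $G$ has a finite-index subgroup isomorphic to $\mathbb Z$.*

**Previous work.** The "if" direction is an easy consequence of the maximum principle. The "only if" direction takes up most of [T]. That proof studies the representation $G\to GL(H)$ and divides into cases according to its image and kernel. It uses:

- dimension estimates for harmonic functions of polynomial growth on virtually nilpotent groups [MPTY];
- the Martin representation of positive harmonic functions, with theorems of Bougerol–Élie [BE] and Hebisch–Saloff-Coste [HS] (as noted in [T], a theorem of Meyerovitch–Yadin [MY] can be used instead);
- Varopoulos's classification of recurrent groups;
- a Garden of Eden theorem and an analysis of hitting probabilities of transient walks;
- a generalisation of a construction of Benjamini, Kozma and Yadin on the lamplighter group.

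Amir and Kozma [AK] later gave a short proof that every group of exponential growth has a non-constant positive harmonic function. With [T, Proposition 8.3], this gives a shorter route to Theorem 1 for those groups. It does not cover groups of subexponential growth. I know of no earlier complete proof other than Tointon's and such variants of it.

**What is new.** The contribution of this note is a direct proof of Proposition 2 below: if $\dim H<\infty$, then $G$ has arbitrarily large finite subsets with boundaries of bounded size. Finite dimensionality gives finitely supported functions $u_y$ that solve $\Delta u_y=\delta_y$ outside a fixed ball. These functions yield a local unique continuation principle. We then apply that principle to the functions $u_y$ themselves.

A classical counting lemma, also proved below, completes the argument. The proof treats all groups at once and uses none of the ingredients listed above. Apart from basic linear algebra, the only result used without proof is König's lemma: an infinite, locally finite rooted tree has an infinite path starting at the root. The same argument gives a version for vertex-transitive graphs (Section 5).

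**Credit for the other ingredients.** The duality between harmonic and finitely supported functions is standard, and a form of it is used in [T, §§3, 5]. Our unique continuation principle is similar in spirit to the proof in [CCP] that finite-dimensional linear subshifts are of finite type. Section 3 combines the averaging argument of Coulhon and Saloff-Coste [CS] with a proof that groups of linear growth are virtually cyclic (Justin [J]; see also [WD]). That proof uses the periodicity argument of Morse and Hedlund [MH]. Section 4 is essentially Tointon's proof of the easy direction.

**Notation.** From now on $G$ is infinite. Write $|g|$ for word length with respect to $S$, and give $G$ the metric $d(x,y)=|x^{-1}y|$. Let $B(x,n)$ be the closed ball of radius $n$ about $x$, and let $B_n=B(e,n)$. The *boundary* of $A\subseteq G$ is
$$\partial A=AS\setminus A,$$
the set of points at distance exactly $1$ from $A$. Left translations are isometries and commute with $\Delta$.

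Let $\mathcal F$ be the space of finitely supported real functions on $G$. The point masses $\delta_x$ form a basis of $\mathcal F$. For an arbitrary $f:G\to\mathbb R$ and for $u\in\mathcal F$, put $\langle f,u\rangle=\sum_x f(x)u(x)$. Since $\mu$ is symmetric,
$$\langle f,\Delta u\rangle=\langle\Delta f,u\rangle. \tag{1}$$

## 2. Large sets with bounded boundary

**Proposition 2.** *If $\dim H<\infty$, then there is an integer $N\ge1$ such that $G$ has arbitrarily large finite subsets $A$ with $|\partial A|\le N$.*

**Proof.** *Step 1: the functions $u_y$.* Every linear functional on $\mathcal F$ is $\langle f,\cdot\rangle$ for a unique $f:G\to\mathbb R$. By (1), this functional vanishes on $\Delta\mathcal F$ exactly when $f\in H$. So $H$ is the dual space of $\mathcal F/\Delta\mathcal F$, and this quotient is therefore finite dimensional.

Choose $r$ such that the classes of the $\delta_x$ with $x\in B_r$ span the quotient. Then for each $y\in G$ there is $u_y\in\mathcal F$ such that
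$$\Delta u_y=\delta_y\quad\text{outside }B_r. \tag{2}$$
By (2) and (1),
$$f(y)=\langle f,\Delta u_y\rangle=\langle \Delta f,u_y\rangle\qquad\text{for every $f$ that vanishes on }B_r. \tag{3}$$

*Step 2: unique continuation.* Choose $R$ such that $B_R$ contains the supports of the finitely many $u_y$ with $y\in B_{r+1}$. Then for every $x\in G$ and every $f:G\to\mathbb R$,
$$f=0\text{ on }B(x,r)\ \text{ and }\ \Delta f=0\text{ on }B(x,R)\quad\Longrightarrow\quad f=0\text{ on }B(x,r+1). \tag{4}$$
For $x=e$ this is immediate from (3). The general case follows by left translation.

For $|y|>r$, consider the finite set
$$A_y=\{x\in G: d(x,\operatorname{supp}u_y)\le r\}.$$

*Step 3: $\partial A_y$ has bounded size.* Let $x\in\partial A_y$. Then $d(x,\operatorname{supp}u_y)=r+1$, so $u_y$ vanishes on $B(x,r)$ but not on all of $B(x,r+1)$. By (4), $\Delta u_y$ is non-zero at some point of $B(x,R)$. By (2), that point lies in $B_r\cup\{y\}$. Hence
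$$\partial A_y\subseteq B_{r+R}\cup B(y,R).$$
So $|\partial A_y|\le N:=|B_{r+R}|+|B_R|$, a bound independent of $y$.

*Step 4: $A_y$ is large.* Let $r\le n<|y|$, and let $f$ be the indicator function of $G\setminus B_n$. By (3), $\langle\Delta f,u_y\rangle=1$. But $\Delta f(x)=0$ unless $|x|\in\{n,n+1\}$. So $\operatorname{supp}u_y$ contains a point of length $n$ or $n+1$. This holds for $|y|-r$ values of $n$, so
$$|A_y|\ge|\operatorname{supp}u_y|\ge\frac{|y|-r}{2}.$$
Since $G$ is infinite, $|y|$ can be taken arbitrarily large. ∎

For example, take simple random walk on $\mathbb Z$, with $r=1$ and $y\ge2$. One can choose $u_y(x)=2(x-y)$ for $1\le x\le y$, and $u_y=0$ elsewhere. Then $A_y=\{0,\dots,y\}$, which has two boundary points.

## 3. Bounded boundaries force virtual cyclicity

The "only if" direction of Theorem 1 follows from Proposition 2 and the next lemma.

**Lemma 3.** *Let $N\ge1$, and suppose that $G$ has arbitrarily large finite subsets $A$ with $|\partial A|\le N$. Then $G$ has a finite-index subgroup isomorphic to $\mathbb Z$.*

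**Proof.** *Step 1: small balls.* Let $A$ be such a set. For $g\in G$ and $s\in S$,
$$|Ags\setminus A|\le|Ags\setminus As|+|As\setminus A|\le|Ag\setminus A|+N.$$
By induction, $|Ag\setminus A|\le N|g|$. Put $n=\lfloor |A|/(2N)\rfloor$. Then $|Ag\cap A|\ge|A|/2$ for every $g\in B_n$.

On the other hand, $\sum_{g\in G}|Ag\cap A|=|A|^2$, because each pair $(a,b)\in A\times A$ determines exactly one $g$ with $ag=b$. Hence $|B_n|\le2|A|$. Since $A$ can be arbitrarily large,
$$|B_n|\le4N(n+1)\quad\text{for infinitely many }n. \tag{5}$$

*Step 2: an element of infinite order.* Fix an order on $S$. Call a word in the alphabet $S$ *minimal* if it is the lexicographically first of the shortest words representing its group element. Each element has exactly one minimal word. Every subword (block of consecutive letters) of a minimal word is minimal, since otherwise we could replace it by a shorter word, or by an earlier word of the same length.

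The minimal words thus form an infinite, locally finite tree under the prefix relation. By König's lemma there is an infinite word $w=s_1s_2\cdots$ all of whose finite subwords are minimal. Let $p(k)$ be the number of distinct subwords of $w$ of length $k$. Distinct minimal words represent distinct elements, so
$$p(1)+\dots+p(n)\le|B_n|.$$
If $p$ were strictly increasing, the left side would be at least $n(n+1)/2$, contradicting (5). So $p(k+1)\le p(k)$ for some $k\ge1$.

Deleting the last letter maps the subwords of length $k+1$ onto those of length $k$, so this map must be a bijection. In other words, any $k$ consecutive letters of $w$ determine the next letter. Some block of $k$ letters occurs twice, so $w$ is eventually periodic: it ends in $vvv\cdots$ for some non-empty word $v$. The words $v,v^2,v^3,\dots$ are minimal, and hence represent distinct elements. So $v$ represents an element $z$ of infinite order.

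*Step 3: finite index.* Let $t_1\langle z\rangle,\dots,t_m\langle z\rangle$ be distinct cosets, and put $c=\max_i|t_i|$. The elements $t_iz^j$ with $1\le i\le m$ and $j\ge0$ are distinct, and $|t_iz^j|\le c+j|z|$. Therefore
$$|B_n|\ge \frac{m(n-c)}{|z|}\qquad\text{for all }n\ge c.$$
Comparing this with (5) gives $m\le4N|z|$. So $\langle z\rangle\cong\mathbb Z$ has finite index. ∎

## 4. The converse

**Lemma 4.** *Suppose that every finite subset of $G$ is contained in a finite set $A$ with $|\partial A|\le N$. Then $\dim H\le N$.*

**Proof.** We first recall the maximum principle: if $A$ is finite and $h\in H$ vanishes on $\partial A$, then $h$ vanishes on $A$. Suppose not. Then the points of $A\cup\partial A$ at which $|h|$ is largest form a non-empty subset of $A$. Since $|h(x)|\le\sum_s\mu(s)|h(xs)|$, this subset is closed under right multiplication by $S$. It is therefore all of $G$, which is impossible because $G$ is infinite.

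Now let $W$ be a finite-dimensional subspace of $H$. Restriction to some finite set is injective on $W$. Enlarge that set to a finite set $A$ with $|\partial A|\le N$. By the maximum principle, restriction to $\partial A$ is also injective on $W$. So $\dim W\le N$. ∎

Suppose that $\langle z\rangle$ has finite index in $G$, and write $G=\langle z\rangle T$ with $T$ finite. The finite sets
$$D_n=\{z^jt:|j|\le n,\ t\in T\}$$
increase to $G$. Choose $M$ with $TS\subseteq D_M$. Then $D_nS\subseteq D_{n+M}$, so
$$|\partial D_n|\le|D_{n+M}\setminus D_n|\le2M|T|.$$
Lemma 4 gives $\dim H\le2M|T|$. This completes the proof of Theorem 1. ∎

## 5. Vertex-transitive graphs

This section is not needed for Theorem 1. Let $\Gamma$ be an infinite, connected, locally finite graph with edge weights $\omega_{xy}=\omega_{yx}>0$. Assume that its weight-preserving automorphisms act transitively on the vertices. Then $\omega=\sum_{y\sim x}\omega_{xy}$ does not depend on $x$. Put
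$$\Delta f(x)=f(x)-\frac1\omega\sum_{y\sim x}\omega_{xy}f(y),$$
and let $\partial A$ be the set of vertices at graph distance exactly $1$ from $A$.

**Theorem 5.** *The harmonic functions on $\Gamma$ form a finite-dimensional space if and only if, for some $N$, there are arbitrarily large finite vertex sets $A$ with $|\partial A|\le N$.*

**Proof.** Fix a base vertex $e$ and write $|x|=d(e,x)$. Identity (1) holds because the weights are symmetric and $\omega$ is constant. The proof of Proposition 2 then applies word for word, with automorphisms in place of left translations. This gives the "only if" direction.

Conversely, given $n$, choose a finite set $A$ with $|\partial A|\le N$ and $|A|>N|B_n|$. Some $a\in A$ is at distance greater than $n$ from $\partial A$, so $B(a,n)\subseteq A$. After applying an automorphism we may assume that $B_n\subseteq A$. Thus the hypothesis of Lemma 4 holds. Its proof, with the neighbours of $x$ in place of the points $xs$, shows that the space of harmonic functions has dimension at most $N$. ∎
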